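\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\Diamond$}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GF}{\operatorname{GF}}
\title{\bf Finite groups have many conjugacy classes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{12.5cm}{\small {\sc Abstract.}
T. M. Keller showed that a group of order $n\geq 4$ has at least $c\log n/(\log\log n)^7$ conjugacy classes, and that the exponent $7$ can be replaced by $1$ for solvable groups. We prove both bounds by one short induction along a chief series. The argument lowers the exponent $7$ to $2+\epsilon$, where the best previous value was $3+\epsilon$. We also give a short proof of Keller's polynomial bound for solvable groups with trivial Frattini subgroup.}
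\end{center}

\section{Introduction}

How small can the number $k(G)$ of conjugacy classes of a finite group $G$ be, compared with $|G|$? Landau showed in 1903 that $k(G)$ tends to infinity with $|G|$, and his method gives a bound of order $\log\log|G|$. A bound of order $\log|G|$ is conjectured; see Bertram's survey \cite{survey} for the history. Pyber \cite{pyber} came within a factor $(\log\log|G|)^8$ of the conjecture. Keller \cite{keller} reduced the exponent to $7$, and to $1$ for solvable groups. Baumeister, Mar\'oti and Tong-Viet \cite{bmt} then reduced it to $3+\epsilon$, which to our knowledge is the best general result so far. We give a short proof of the following.

{\bf Theorem A.} {\it For each $\epsilon>0$ there is an explicitly computable $c_\epsilon>0$ such that
\[k(G)\ \geq\ \frac{1}{c_\epsilon}\,\frac{\log|G|}{(\log\log|G|)^{2+\epsilon}}\]
for all finite groups $G$ of order at least $4$. For solvable groups $G$ of order at least $4$ we have
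\[k(G)\ \geq\ \frac{1}{2^{13}}\,\frac{\log|G|}{\log\log|G|}.\]}
(See \ref{main} below.) The choice $\epsilon=5$ gives the main theorem of \cite{keller}.

The proofs in \cite{keller} and \cite{bmt} follow Pyber in cutting $G$ into three layers. The top layer has trivial solvable radical and needs a theorem of its own (\cite[Lemma 4.7]{pyber} or \cite[Theorem 2.1]{bmt}). The bottom layer is nilpotent and is handled by \cite[Lemma 2.2]{pyber}. The middle layer needs Theorem B below. Keller derives that theorem from Seager's theorem on solvable linear groups with few orbits, the P\'alfy--Wolf bound, a bound for orbits on power sets, and two results of Bertram.

Our proof of Theorem A uses none of these results. A chief factor containing $r$ nontrivial classes accounts for at least $r$ of the classes of $G$. So it is enough to bound the logarithm of its order by $r$ times a power of $\log k(G)$. Now a chief factor is a product of $m$ conjugates of a subgroup $W$ which is simple or a primitive module, and trivially $m\leq r$. Thus only $|W|$ has to be bounded, and the way in which $G$ permutes the $m$ factors, a central concern of the earlier proofs, plays no role. For solvable groups we need nothing deeper than Clifford's theorem. For arbitrary groups the Classification of Finite Simple Groups enters once, in an estimate for a single simple group (\ref{simple}) that the earlier proofs also require.

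The same lemmas give a short proof of the second main result of \cite{keller}.

{\bf Theorem B.} {\it There is an explicitly computable $\beta>0$ such that $k(G)>|G|^\beta$ whenever $G\neq1$ is solvable and $\Phi(G)=1$.}\\
(See \ref{frattini} below.)

Theorem A is proved in Sections 2 and 3, and Theorem B in Section 4.

The individual tools have precedents. Counting classes along a normal series is the classical route to the logarithmic bound for nilpotent groups; compare also \cite[Lemma 2.2]{pyber}. Lemma \ref{primitive} is a crude form of the known structure theory of primitive linear groups, which goes back to Suprunenko in the solvable case; see \cite[\S\S1--2]{mw} and \cite[proof of Theorem 9.1]{gmp}. Mar\'oti and Simion \cite[Section 2]{ms} combine that theory with a count like \ref{count}(c) to bound $k(G)$ in terms of a prime. For a related problem, Fan \cite[Proposition 2.2]{fan} reduces to primitive modules by weighing the index of a stabilizer against the possible numbers of nonzero components of a vector. What we add is the reduction of Theorem A to the estimate \ref{chief} for one chief factor.

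Notation: Groups are finite and logarithms are to base $2$. We write $F(G)$ for the Fitting subgroup and $\Phi(G)$ for the Frattini subgroup. We let $a(G)$ be the maximum of $\log|\Aut(T)|$ over the nonabelian composition factors $T$ of $G$, with $a(G)=0$ if $G$ is solvable. A $\GF(p)G$-module, $p$ a prime, is {\it primitive} if it is irreducible and is not a direct sum of two or more nonzero subspaces permuted by $G$. Constants implied by $O(\cdot)$ are explicitly computable and depend at most on $\delta$ or $\epsilon$.

\section{Preliminaries}

The four lemmas of this section are known in substance, but we prove them so that the whole argument can be checked here. We begin with some counting; for (b) compare \cite{gallagher}.

\begin{lemma}\label{count}
Let $G$ be a group.\\
(a) If $N\unlhd G$ and $N\setminus\{1\}$ consists of $r$ classes of $G$, then $k(G/N)\leq k(G)-r$.\\
(b) If $H\leq G$, then $k(H)\leq|G:H|\,k(G)$.\\
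(c) If $W\unlhd G$ is abelian and $L=G/C_G(W)$ has an abelian normal subgroup $A$ of index $j$, then
\[|L|\leq k(G)\,j^2\quad\text{and}\quad|W|\leq k(G)^2j^2.\]
\end{lemma}

\begin{proof}
(a) The classes of $G$ map onto those of $G/N$, and $r+1$ of them map to the identity.

(b) The group $H$ has $|H|k(H)$ commuting pairs, and these are among the $|G|k(G)$ commuting pairs of $G$.

(c) The subgroup $A$ is a union of at most $k(L)\leq k(G)$ classes of $L$, each of size at most $j$. Hence $|L|=j|A|\leq k(G)j^2$. Likewise $W$ is a union of at most $k(G)$ classes of $G$, each of size at most $|L|$.
\end{proof}

\begin{lemma}\label{blocks}
Let $V$ be a minimal normal subgroup of $G$. Then $V=W_1\times\dots\times W_m$, where $G$ permutes the $W_i$ transitively and each $W_i$ is a nonabelian simple group or a primitive module for $N_G(W_i)$. Moreover, $V\setminus\{1\}$ contains at least $m$ classes of $G$.
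\end{lemma}

\begin{proof}
If $V$ is nonabelian, take its simple direct factors. Otherwise $V$ is an irreducible $\GF(p)G$-module. Write it as a direct sum of nonzero subspaces $W_1,\dots,W_m$ permuted by $G$, with $m\geq1$ as large as possible. By irreducibility they are permuted transitively, so $V$ is induced from the $N_G(W_i)$-module $W_i$. A proper nonzero submodule of $W_i$ would induce one of $V$, and an imprimitivity decomposition of $W_i$ would increase $m$. So $W_i$ is primitive.

In both cases, conjugate elements of $V$ have the same number of nontrivial components, and each of the numbers $1,\dots,m$ occurs.
\end{proof}

\begin{lemma}\label{primitive}
Let $W$ be a faithful primitive $\GF(p)L$-module of dimension $d$. Then $L$ has an abelian normal subgroup $A$ with
\[\log|L:A|\ \leq\ 10(\log d)^2+a(L)\log d.\]
\end{lemma}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $L$, and put $C=C_L(A)$. Let $B\unlhd L$ be maximal subject to $A\leq B\leq C$ and $B/A$ being abelian, and put $D=C_L(B)$. The maximality of $A$ gives $Z(B)=A$, and so $A\leq Z(D)$. We bound the three indices in the chain
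\[A\leq D\leq C\leq L.\]
By Clifford's theorem and primitivity, the restriction of $W$ to any normal subgroup of $L$ is a direct sum of isomorphic irreducible modules.

{\it The index $|L:C|$.} The subalgebra $K$ of $\End(W)$ spanned by $A$ is commutative and has a faithful irreducible module, so it is a field. Thus $A$ is cyclic, $W$ is a vector space over $K$, and $C$ acts $K$-linearly. Since $L/C$ embeds in $\Aut(K)$, we have $|L:C|\leq d$.

{\it The index $|C:D|$.} Put $n=|B:A|$, and let $B$ act on $\End_K(W)$ by conjugation. Each $b\in B$ is a common eigenvector for this action, with eigenvalue character $x\mapsto[b,x]\in A\leq K^\times$. Since $Z(B)=A$, elements of different cosets of $A$ have different characters. So a transversal of $A$ in $B$ is linearly independent over $K$, and $n\leq d^2$.

If $b\in B$, then $b^n\in A\leq Z(C)$, so every $C$-conjugate $x$ of $b$ satisfies $x^n=b^n$. As $A$ is cyclic and central in $B$, this equation has at most $n$ solutions in each of the $n$ cosets of $A$ in $B$. Hence $|C:C_C(b)|\leq n^2$. Now $B$ is generated by $A$ and at most $\log n$ further elements, and therefore
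\[\log|C:D|\leq2(\log n)^2\leq8(\log d)^2.\]

{\it The index $|D:A|$.} Let $Y/A=Z(F(D/A))$. Then $Y\unlhd L$ and $[Y,B]=1$, so $YB/A$ is abelian. The choice of $B$ gives $Y\leq B\cap D=A$, whence $F(D/A)=1$. If $D=A$, as must be the case for solvable $L$, we are done.

Otherwise the socle of $D/A$ is a direct product $T_1\times\dots\times T_t$ of nonabelian simple groups and has trivial centralizer in $D/A$. Thus $|D:A|\leq t!\prod_i|\Aut(T_i)|$, and
\[\log|D:A|\leq t^2+t\,a(L).\]
We claim that $t\leq\log d$. Write $T_i=X_i/A$. For $x\in X_i$ and $j\neq i$, the map $y\mapsto[x,y]$ induces a homomorphism $T_j\to A$, which must be trivial. So the $X_i$ commute with one another. Their product $X$ is normal in $L$. Over the algebraic closure of $\GF(p)$, the module $W$ therefore becomes a direct sum of Galois conjugates of one irreducible $X$-module $U$. These have the same kernel, so $U$ is faithful. As an irreducible module for $X_1\times\dots\times X_t$, it is a tensor product of irreducible $X_i$-modules $U_i$, and $\dim U_i\geq2$ because $X_i$ is nonabelian and acts faithfully. Hence $2^t\leq\dim U\leq d$, as claimed.

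The three bounds add up to the assertion, since $\log d\leq(\log d)^2$ for every positive integer $d$.
\end{proof}

The last lemma is needed only for nonsolvable groups. It is a weak form of \cite[Lemmas 2.5 and 4.4]{pyber}; see also \cite[Lemmas 2.2 and 2.3]{bmt}.

\begin{lemma}\label{simple}
For each $\delta>0$ we have $a(G)=O\big((\log k(G))^{2+\delta}\big)$.
\end{lemma}

\begin{proof}
Let $T$ be a nonabelian composition factor of $G$, and let $\kappa\geq2$ be the number of orbits of $\Aut(T)$ on $T$. Passing to a quotient, we may assume that $T$ is a direct factor of a minimal normal subgroup of $G$. Nontrivial elements of $T$ which are conjugate in $G$ are then conjugate in $N_G(T)$, so $\kappa\leq k(G)$. It remains to show that $\log|\Aut(T)|=O((\log\kappa)^{2+\delta})$. We use the classification, and may ignore the sporadic groups, the Tits group and the alternating groups of degree $5$ and $6$.

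Let $T$ be alternating of degree $n\geq7$, and put $s=\lfloor\sqrt n\rfloor$. Since $3+5+\dots+(2s-1)<n$, each subset of $\{3,5,\dots,2s-1\}$ is the set of nontrivial cycle lengths of an element of $T$. As $\Aut(T)=S_n$, we get $\kappa\geq2^{s-1}$. So $n=O((\log\kappa)^2)$, while $\log|\Aut(T)|\leq n\log n$.

Let $T$ be of Lie type. Then $T=S/Z(S)$, where $S$ is the group of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group of rank $l$. Let $q\geq\sqrt2$ be the parameter of this endomorphism (so the Suzuki and Ree groups are defined over $\GF(q^2)$), and put $y=l\log q\geq l/2$. By a theorem of Steinberg \cite[Theorem 3.7.6]{carter}, $S$ has $q^l=2^y$ semisimple classes. The order formulas \cite[Tables 5 and 6]{atlas} give
\[|Z(S)|\leq l+1,\qquad|\Out(T)|=O(y),\qquad\log|T|=O(l^2\log q)=O(y^2).\]
Hence $2^y\leq k(S)\leq|Z(S)|\,|\Out(T)|\,\kappa=O(y^2\kappa)$. It follows that $y=O(\log\kappa)$, and so $\log|\Aut(T)|=O((\log\kappa)^2)$.
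\end{proof}

\section{The main results}

We first bound a minimal normal subgroup in terms of the number of classes it contains.

\begin{theorem}\label{chief}
Let $V$ be a minimal normal subgroup of $G$, let $r$ be the number of classes of $G$ in $V\setminus\{1\}$, and put $k=k(G)$.\\
(a) If $G$ is solvable, then $\log|V|\leq2^{13}\,r\log k$.\\
(b) For each $\epsilon>0$ we have $\log|V|\leq c_\epsilon\,r(\log k)^{2+\epsilon}$, where $c_\epsilon\geq1$ is explicitly computable and depends only on $\epsilon$.
\end{theorem}

\begin{proof}
Write $V=W_1\times\dots\times W_m$ as in \ref{blocks}, so that $m\leq r<k$. Put $W=W_1$, $H=N_G(W)$ and $x=\log|W|\geq1$. Then $\log|V|=mx\leq rx$, and it suffices to bound $x$. Since $|G:H|=m$, Lemma \ref{count}(b) gives $k(H)\leq k^2$. We claim that
\begin{equation}\label{key}
x\ \leq\ 4\log k+20(\log x)^2+2a(H)\log x.
\end{equation}
If $W$ is nonabelian simple, this holds because $2\leq x\leq a(H)$. Otherwise $W$ is a faithful primitive module of dimension at most $x$ for $H/C_H(W)$. By \ref{primitive}, this group has an abelian normal subgroup whose index $j$ satisfies $\log j\leq10(\log x)^2+a(H)\log x$. By \ref{count}(c) we have $|W|\leq k(H)^2j^2\leq k^4j^2$, and (\ref{key}) follows.

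(a) Here $a(H)=0$. If $x\geq2^{13}$, then $20(\log x)^2\leq x/2$, and (\ref{key}) gives $x\leq8\log k$. Otherwise $x<2^{13}\leq2^{13}\log k$.

(b) Choose $0<\delta<1$ with $(2+\delta)/(1-\delta)=2+\epsilon$. By \ref{simple} we have $a(H)=O((\log k)^{2+\delta})$. Since $\log x$ and $(\log x)^2$ are $O(x^\delta)$, inequality (\ref{key}) gives $x=O(x^\delta(\log k)^{2+\delta})$. Hence $x=O((\log k)^{2+\epsilon})$.
\end{proof}

Both parts of Theorem A now follow by induction.

\begin{corollary}\label{main}
Let $G$ be a group and $k=k(G)$. Let $(c,\theta)=(c_\epsilon,2+\epsilon)$, or let $G$ be solvable and $(c,\theta)=(2^{13},1)$. Then $\log|G|\leq c\,k(\log k)^\theta$. In particular, if $|G|\geq4$, then
\[k\ \geq\ \frac1c\,\frac{\log|G|}{(\log\log|G|)^\theta}.\]
\end{corollary}

\begin{proof}
The first inequality is trivial for $G=1$. Otherwise take $V$ and $r$ as in \ref{chief}. By \ref{count}(a) we have $k(G/V)\leq k-r$, so induction on $|G|$ and \ref{chief} give
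\[\log|G|=\log|G/V|+\log|V|\leq c(k-r)(\log k)^\theta+c\,r(\log k)^\theta=c\,k(\log k)^\theta.\]
Now let $|G|\geq4$. If $k\leq\log|G|$, then $\log k\leq\log\log|G|$, and the second inequality follows from the first. If $k>\log|G|$, it holds because $c\geq1$ and $\log\log|G|\geq1$.
\end{proof}

\section{A further application for solvable groups}

For Theorem B the permutation action on the $W_i$ does matter. We quote two classical results. By Dixon \cite{dixon}, a solvable permutation group of degree $n$ has order at most $\lambda^{n-1}$, where $\lambda=24^{1/3}<3$. By Gasch\"utz \cite[Theorem 1.12]{mw}, if $G$ is solvable and $\Phi(G)=1$, then $F(G)$ is a direct product of abelian minimal normal subgroups of $G$ and is its own centralizer.

For a permutation group $P$, let $s(P)$ be the number of its orbits on subsets. The next lemma is due to Pyber; see \cite[Lemma 2.4]{pyber} and the more general \cite[Theorem 1]{bp}. Again we include a proof.

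\begin{lemma}\label{sets}
There is an explicitly computable $\gamma>0$ such that $s(P)\geq2^{\gamma n}$ for every solvable permutation group $P$ of degree $n$.
\end{lemma}

\begin{proof}
We take $\gamma\leq1$, which covers $n=1$. Since $s(P)$ is at least the product of the corresponding numbers for the orbits of $P$, we may assume that $P$ is transitive and $n\geq2$. Let $\Delta$ be a block of the smallest size $b\geq2$, possibly the whole set. Its stabilizer induces a primitive solvable group $Q$ on $\Delta$. Such a group is affine, so $|Q|\leq b^{1+\log b}$. Also, subsets of different sizes lie in different orbits. Hence
\[s(Q)\ \geq\ f(b):=\max\{3,\ 2^b/b^{1+\log b}\}.\]
Given a subset $\Gamma$ of the domain, color each block $\Delta^g$ by the $Q$-orbit of $\Gamma^{g^{-1}}\cap\Delta$. This defines a $P$-equivariant map from the subsets onto the $s(Q)^{n/b}$ colorings of the blocks. By Dixon's bound, each orbit on colorings has size at most $\lambda^{n/b}$. So $s(P)\geq(f(b)/\lambda)^{n/b}$. The numbers $(f(b)/\lambda)^{1/b}$ all exceed $1$ and tend to $2$ as $b\to\infty$, so their infimum exceeds $1$.
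\end{proof}

\begin{theorem}\label{frattini}
Let $G\neq1$ be solvable with $\Phi(G)=1$. Let $\gamma$ be as in \ref{sets}, and let $c\geq1$ be a constant such that $10(\log d)^2\leq d/4+\log c$ for all $d\geq1$. Then
\[|G|\ \leq\ k(G)^{7+8\log(3c)/\gamma}.\]
In particular, Theorem B holds with $1/\beta=8+8\log(3c)/\gamma$.
\end{theorem}

\begin{proof}
Put $V=F(G)$ and $k=k(G)$. By Gasch\"utz's theorem and \ref{blocks} we have $V=W_1\times\dots\times W_n$, where $G$ permutes the $W_i$ and each $W_i$ is a faithful primitive module for $L_i=N_G(W_i)/C_G(W_i)$. Let $N$ be the kernel of this permutation action. The sets of nontrivial components of two conjugate elements of $V$ lie in one orbit of $G/N$, so $k\geq s(G/N)$. Now \ref{sets}, Dixon's bound and \ref{count}(b) give
\begin{equation}\label{top}
2^{\gamma n}\leq k,\qquad|G:N|\leq3^n,\qquad k(N)\leq3^nk.
\end{equation}

By \ref{primitive} and the choice of $c$, each $L_i$ has an abelian normal subgroup $A_i$ of index at most $c|W_i|^{1/4}$. As $C_G(V)=V$, the group $N/V$ embeds in $\prod_iL_i$. Its intersection with $\prod_iA_i$ is an abelian normal subgroup of $N/V$ of index $j\leq c^n|V|^{1/4}$. By \ref{count}(c),
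\[|N/V|\leq k(N)j^2\quad\text{and}\quad|V|\leq k(N)^2j^2.\]
Thus $j^4\leq c^{4n}|V|\leq c^{4n}k(N)^2j^2$, that is, $j\leq c^{2n}k(N)$. It follows that $|N|\leq k(N)^3j^4\leq c^{8n}k(N)^7$. With (\ref{top}) we conclude that
\[|G|\ \leq\ (3c)^{8n}k^7\ \leq\ k^{7+8\log(3c)/\gamma}.\]
The last assertion follows because $k\geq2$.
\end{proof}

\end{document}
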